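\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\meet}{\land}
\newcommand{\join}{\lor}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\GF}{GF}

\title[Configurations of Regular Matroids]{Regular Matroids are
  Determined by their Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Forgetting the ground set of a matroid, and keeping only its lattice
  of cyclic flats labeled by sizes and ranks, gives its configuration.
  Bonin and de Mier began the study of when this data determines the
  matroid, and showed that it almost never does for lattice path
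  matroids.  We prove that it always does for regular matroids, and so
  for all graphic and cographic matroids.  Indeed, every isomorphism
  from the labeled lattice of a regular matroid onto that of an
  arbitrary matroid is induced by a matroid isomorphism.  Regular
  matroids form the largest class that has this stronger property and
  is closed under minors and $2$-sums.  The property also holds for
  binary matroids whose cogirth exceeds twice their rank.  Along the
  way, we show that the configuration determines whether a matroid is
  binary, and that the counterpart fails for every other field.
\end{abstract}

\maketitle

\section{Introduction}

A matroid can be recovered from its ground set, its cyclic flats, and
their ranks.  Its configuration retains much less: the cyclic flats
become nodes of an abstract lattice, each labeled by a size and a
rank.  The elements are gone, and even the size of the intersection of
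two cyclic flats is not recorded.  Eberhardt \cite{config} introduced
the configuration and showed that it determines the Tutte polynomial.
Bonin and Kung \cite{catdata} extended this to Derksen's
$\mathcal{G}$-invariant \cite{G-inv}, which is the multiset, over all
orderings of the ground set, of the sequences of ranks of initial
segments.

Following Bonin and de Mier \cite{BdM}, a matroid is
\emph{configuration unique} if it is determined up to isomorphism,
among all matroids, by its configuration.  They found an operation,
bumping, that changes a matroid but keeps its configuration.  With it
they proved that a lattice path matroid is configuration unique only
when it is a fundamental transversal matroid, which is asymptotically
almost never.  They also proved configuration uniqueness for several
families: fundamental lattice path matroids, free cones over matroids
of rank at least three, matroids in which each element has a parallel
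mate, and matroids whose cyclic flats are pairwise modular and closed
under intersection or under union.  These conditions are restrictive;
none applies to $M(K_4)$.  Uniqueness results for the weaker
invariants, such as those in \cite{MierNoy,free}, supply further
special families.  None of this work tells us whether the
configuration determines the cycle matroid of a graph.  The Tutte
polynomial does not \cite{codichromatic}, and, as we note in Section
\ref{sec:limits}, neither does the $\mathcal{G}$-invariant.

Our main result, Theorem \ref{thm:main}, shows that every regular
matroid is configuration unique.  We prove more: each isomorphism from
the configuration of a regular matroid onto that of any matroid comes
from a bijection of the ground sets.  We call matroids with this
property \emph{configuration rigid}.  It follows that a $3$-connected
graph is determined by its configuration.  Su and Wagner \cite{SW},
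extending the Torelli theorem of Caporaso and Viviani \cite{CV} for
graphs, proved a result of a similar nature for a different invariant:
a regular matroid without coloops is determined by its lattice of
integer flows.

In Section \ref{sec:recognize}, we show that the configuration
determines whether a matroid is binary and whether it is regular.
Freij-Hollanti, Grezet, Hollanti, and Westerb\"ack \cite{FGHW}
characterized binary matroids via cyclic flats, working with the flats
as sets; we use only the abstract lattice and its labels.  In Section
\ref{sec:short}, we recover the elements of short cocircuits from the
configuration, and so reduce the main theorem to the case of cogirth
at least four.  Section \ref{sec:extend} treats an extension theorem
for maps on cocycles, which lets us assemble isomorphisms of
contractions into one linear map.  In Section \ref{sec:main}, we show
that this map is a matroid isomorphism.  Section \ref{sec:limits}
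shows in what senses these results are best possible.  We do not
settle whether all binary matroids are configuration unique.

\section{Background}\label{sec:background}

Our notation is that of Oxley \cite{oxley}, where the standard results
recalled below can be found.  All matroids are finite.  The
\emph{nullity} of a set $X$ is $\eta(X)=|X|-r(X)$, and the
\emph{corank} of a flat $X$ of $M$ is $r(M)-r(X)$.  The \emph{cogirth}
of $M$ is the least size of a cocircuit, or $\infty$ if $r(M)=0$.

\subsection{Cyclic flats, configurations, and rigidity}

A set is \emph{cyclic} if it is a union of circuits.  We write
$\cyc(X)$ for the union of the circuits in $X$; if $X$ is a flat, then
so is $\cyc(X)$.  The cyclic flats of $M$ form a lattice $\cZ(M)$ in
which $F\join G=\cl(F\cup G)$ and $F\meet G=\cyc(F\cap G)$.  A
bijection of ground sets that preserves cyclic flats and their ranks
is an isomorphism (see \cite{cycflats}).

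Let $M$ and $N$ be matroids on sets $E$ and $E'$ of the same size.  A
\emph{configuration isomorphism} from $M$ to $N$ is a lattice
isomorphism $\Phi:\cZ(M)\to\cZ(N)$ that preserves size and rank.  We
write $F'$ for $\Phi(F)$.  The matroids \emph{have the same
  configuration} if there is such a map.  A bijection $\phi:E\to E'$
\emph{induces} $\Phi$ if $\phi(F)=F'$ for all $F\in\cZ(M)$.  The
matroid $M$ is \emph{configuration rigid} if every configuration
isomorphism from $M$ to any matroid is induced by a bijection.  Such
matroids are configuration unique.

The loops form the least cyclic flat, and the coloops form the
complement of the greatest, so we may delete both when studying these
properties.  The cyclic flats of $M^*$ are the complements of those of
$M$.  Thus, $\Phi$ gives a configuration isomorphism from $M^*$ to
$N^*$, and the two maps are induced by the same bijections.  For
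$F\in\cZ(M)$, the lattices $\cZ(M|F)$ and $\cZ(M/F)$ are, up to
removing $F$ from each set in the second case, the intervals below and
above $F$.  So $\Phi$ also gives configuration isomorphisms from $M|F$
to $N|F'$ and from $M/F$ to $N/F'$.

The least size of a circuit is one more than the least rank of a
nonempty cyclic flat.  By duality, $M$ and $N$ have the same cogirth.
They also have the same rank.  A \emph{circuit-hyperplane} of $M$ is a
cyclic flat of rank $r(M)-1$ and size $r(M)$, so $\Phi$ preserves
circuit-hyperplanes.

The next result is \cite[Theorem 7.3]{catdata}.

\begin{thm}\label{thm:BK}
  Let $M$ be a rank-$r$ matroid with no coloops.  For all integers
  $s_0,\ldots,s_r$, the configuration of $M$ determines the number of
  chains $X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_r$ of flats
  with $|X_i|=s_i$ for all $i$.
\end{thm}

\subsection{Binary and regular matroids}

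By Tutte's theorems, a matroid is binary if and only if it has no
$U_{2,4}$-minor, and a binary matroid is regular if and only if it has
no $F_7$- or $F_7^*$-minor.  By the scum theorem, each simple rank-$k$
minor of $M$ is isomorphic to a restriction of $M/X$ for some flat $X$
of corank $k$.

We view a binary matroid $M$ of rank $r$ as a spanning multiset in
$V=\GF(2)^r$, and we write $\spn{X}$ for the span of $X$.  A
\emph{point} is a nonzero vector, and a \emph{line} is a subspace of
dimension two.  A point is \emph{empty}, \emph{single}, or
\emph{multiple} according to whether it represents no element, one
element, or more than one.

A \emph{cocycle} is a set $\{e\,:\,\lambda(e)=1\}$, where $\lambda$ is
in the dual space $V^*$.  Under symmetric difference, the cocycles
form a vector space $B(M)$, which we identify with $V^*$.  Nonempty
cocycles contain cocircuits, and complements of cocycles are flats.
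For a set $X$ of elements or vectors, $B(X)$ is the subspace of
functionals that vanish on $X$.  If $X$ is a flat, then $B(X)=B(M/X)$.

\begin{lemma}\label{lem:clones}
  Let $M$ be a loopless binary matroid of cogirth at least three.  A
  permutation of $E(M)$ that fixes each cyclic flat maps each element
  into its own parallel class, and so fixes each cocycle.
\end{lemma}

\begin{proof}
  Assume that $e$ is mapped to $f\ne e$.  These elements are in the
  same cyclic flats, so transposing them is an automorphism.  Since
  $E(M)-\{e,f\}$ spans, some circuit $C$ contains $e$ but not $f$.
  Then $(C-e)\cup f$ is also a circuit, so $e$ and $f$ are the same
  vector.
\end{proof}

\section{Recognizing binary and regular matroids}\label{sec:recognize}

An excluded minor may arise from contracting a flat that is not
cyclic, so it need not appear as an interval in the configuration.  We
therefore count excluded minors instead of locating them.  Call a
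tuple $(A_1,\ldots,A_t)$ of sets \emph{skew} if
$r(A_1\cup\cdots\cup A_t)=r(A_1)+\cdots+r(A_t)$.

\begin{lemma}\label{lem:counts}
  Let $M$ have no loops and no coloops.  For all integers
  $k,k_1,\ldots,k_t$, the configuration of $M$ determines
  \begin{enumerate}
  \item the number of chains $A_1\subsetneq\cdots\subsetneq A_t$ of
    cyclic sets with $\eta(A_i)=k_i$ for all $i$,
  \item for each $F\in\cZ(M)$, the number $a_k(F)$ of cyclic sets of
    nullity $k$ that have closure $F$, and
  \item the number of skew tuples $(A_1,\ldots,A_t)$ of cyclic sets
    with $\eta(A_i)=k_i$ for all $i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The cyclic sets of nullity $k$ are the complements of the flats of
  corank $k$ in $M^*$.  So for (1) it suffices to count the chains of
  flats of $M^*$ that have a given set $R$ of ranks, where we may
  assume that $R$ contains $0$ and $\rho=r(M^*)$.  Fix such a chain.
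  Refine it at random: to pass from a flat to one of the next rank,
  adjoin a uniformly chosen new element of the next larger member of
  the fixed chain, and take the closure.  A maximal chain that refines
  the fixed one, and has sizes $s_0,\ldots,s_\rho$, occurs with
  probability
  $$\prod_{i=0}^{\rho-1}\frac{s_{i+1}-s_i}{s_{i^+}-s_i},
  \qquad\text{where } i^+=\min\{j\in R\,:\,j>i\}.$$
  Thus, the number we want is the sum of this product over all maximal
  chains of flats.  Theorem \ref{thm:BK} gives (1).

  The sum of $a_k(G)$ over all cyclic flats $G\subseteq F$ is the
  number of cyclic sets of nullity $k$ in $M|F$.  So (2) follows from
  (1) by M\"obius inversion.  The number in (3) is the sum of
  $a_{k_1}(F_1)\cdots a_{k_t}(F_t)$ over the tuples of cyclic flats
  with $r(F_1\join\cdots\join F_t)=r(F_1)+\cdots+r(F_t)$.
\end{proof}

\begin{thm}\label{thm:recognize}
  Let $M$ and $N$ have the same configuration.  If $M$ is binary, then
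  so is $N$.  If $M$ is regular, then so is $N$.
\end{thm}

\begin{proof}
  We may assume that there are no loops and no coloops.  For a cyclic
  set $A$, let $S(A)$ be the simplification of $(M|A)^*=M^*/(E-A)$.
  It has rank $\eta(A)$, and its flats correspond, with the order
  reversed, to the cyclic subsets of $A$.  The skew tuples of nonempty
  cyclic sets with union $A$ correspond to the ordered direct sum
  decompositions of $S(A)$.

  First let $A$ range over the cyclic sets of nullity two, and let
  $p(A)$ be the number of elements of $S(A)$.  By Lemma
  \ref{lem:counts}(1), the configuration determines $\sum_A(p(A)-3)$.
  By part (3), it determines the number of sets $A$ with $p(A)=2$,
  which is half the number of skew pairs of circuits.  Adding the two
  gives $\sum_A\max(p(A)-3,0)$.  This is zero if and only if $M^*$,
  and so $M$, is binary.

  Now assume that $M$ and $N$ are binary, and let $A$ range over the
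  cyclic sets of nullity three.  Let $p$, $l$, and $f$ be the numbers
  of rank-$1$ flats, rank-$2$ flats, and incident pairs of such flats
  in $S(A)$.  The options are as follows.
  $$\begin{array}{c|cccccc}
      S(A) & U_{3,3} & U_{2,3}\oplus U_{1,1} & U_{3,4}
      & M(K_4)\backslash e & M(K_4) & F_7\\ \hline
      p & 3&4&4&5&6&7\\
      l & 3&4&6&6&7&7\\
      f & 6&9&12&14&18&21\\
      f-2p-2l+8 & 2&1&0&0&0&1
    \end{array}$$
  Let $n_1$, $n_2$, and $n_3$ be the numbers of sets $A$ for which
  $S(A)$ is $U_{3,3}$, $U_{2,3}\oplus U_{1,1}$, and $F_7$,
  respectively.  By the last row and Lemma \ref{lem:counts}(1), the
  configuration determines $2n_1+n_2+n_3$.  There are $6n_1$ skew
  triples of circuits, and $3n_1+n_2$ skew pairs of cyclic sets with
  nullities $(1,2)$.  So the configuration determines $n_3$, and hence
  whether $M^*$ has an $F_7$-minor.  By duality, it also determines
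  whether $M$ has one.
\end{proof}

\section{Recovering the elements of short cocircuits}\label{sec:short}

Fix a configuration isomorphism $\Phi$ from $M$ to $N$.  We say that
$e\in E$ \emph{corresponds to} $e'\in E'$ if, for all $F\in\cZ(M)$, we
have $e\in F$ if and only if $e'\in F'$.  To see the difficulty in
finding such pairs, fix a triangle ($3$-circuit) $T$ in $F_7$.  The
six other triangles fall into three pairs according to where they meet
$T$, but the configuration does not show this pairing.  We will see
that, for triangles in binary matroids, $F_7$ is the only obstruction.

We use a case of the Sauer--Shelah lemma \cite{sauer}: if
$\mathcal{S}$ is a family of more than $k$ subsets of a $(k-1)$-set,
then for some $2$-set $P$, all four subsets of $P$ have the form
$S\cap P$ with $S\in\mathcal{S}$.

\begin{lemma}\label{lem:twoCH}
  If $C_1$ and $C_2$ are distinct circuit-hyperplanes of a binary
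  matroid $M$ that has no $F_7$-minor, then $|C_1-C_2|=2$.
\end{lemma}

\begin{proof}
  We first claim that if $Z=\{z_1,\ldots,z_k\}$, with $k\geq3$, is a
  circuit-hyperplane of a binary matroid with no $F_7$-minor, then at
  most $k$ points outside $\spn{Z}$ are nonempty.  Fix a vector
  $w\notin\spn{Z}$.  Each point outside $\spn{Z}$ is
  $w+\sum_{i\in S}z_i$ for a unique $S\subseteq\{1,\ldots,k-1\}$.  If
  more than $k$ of them are nonempty, take $P=\{i,j\}$ as above.
  After contracting $Z-\{z_i,z_j,z_k\}$, we have a rank-$3$ matroid in
  which all seven points are nonempty.  This proves the claim.

  Let $s=|C_1-C_2|=|C_2-C_1|$.  Since $C_1-C_2$ is the intersection of
  a circuit and a cocircuit, $s$ is even.  Assume that $s\geq4$.  By
  contracting $C_1\cap C_2$, we may take $C_1$ and $C_2$ to be
  disjoint.  For $e\in C_1$, the set $C_1-e$ is a circuit-hyperplane
  of $M/e$ with $s-1$ elements.  Since $e\notin\spn{C_2}$, the set
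  $C_2$ is a circuit of $M/e$, so it occupies $s$ distinct points
  outside that hyperplane.  This contradicts the claim.
\end{proof}

We say that a family of sets is \emph{connected} if any two members
are joined by a sequence of members in which consecutive terms are
comparable.

\begin{lemma}\label{lem:connected}
  Let $M$ be a binary matroid with no $F_7$-minor, and let
  $T=\{a,b,c\}$ be a triangle of $M$.  Then
  $\mathcal{P}_a=\{F\in\cZ(M)\,:\,F\cap T=\{a\}\}$ is connected.
\end{lemma}

\begin{proof}
  Call $X\subseteq E-T$ an \emph{$a$-set} if $a\in\spn{X}$ and
  $b\notin\spn{X}$; then also $c\notin\spn{X}$.  The map
  $X\mapsto\cyc(\cl(X))$ takes $a$-sets into $\mathcal{P}_a$ and
  preserves inclusion.  It is onto since it maps $F-a$ to $F$.  So it
  suffices to show that the family of $a$-sets is connected.

  Take a counterexample with $|E|$ least, and let $X$ and $Y$ be
  minimal $a$-sets that are not joined.  Then $E=T\cup X\cup Y$, and
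  both $X\cup a$ and $Y\cup a$ are circuits.  If $X$ or $Y$ were a
  singleton, then $X\cup Y$ would be an $a$-set.  So neither is, and
  hence no element of $X\cup Y$ is in $\spn{T}$.

  For $z\in X\cup Y$, the set $T$ is a triangle of $M/z$, and $W$ is
  an $a$-set of $M/z$ if and only if $W\cup z$ is an $a$-set of $M$.
  Thus, if $X\cup z$ and $Y\cup z$ were both $a$-sets, then they, and
  so $X$ and $Y$, would be joined.  It follows that
  $X\cap Y=\emptyset$ and that $b\in\spn{X\cup z}$ for each $z\in Y$.
  So $Y\subseteq b+\spn{X}$, and therefore $X\cup a$ is a
  circuit-hyperplane.  By symmetry, so is $Y\cup a$.  Lemma
  \ref{lem:twoCH} gives $|X|=|Y|=2$.  Now $M$ has rank three, and $T$,
  $X\cup a$, and $Y\cup a$ fill the three lines through $a$.  Thus,
  $M$ is $F_7$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:correspond}
  Let $M$ be a loopless regular matroid.  Let $T\in\cZ(M)$ either have
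  rank one or be a triangle.  Then each element of $T$ corresponds to
  an element of $T'$.
\end{lemma}

\begin{proof}
  If $r(T)=1$, then a flat that meets $T$ contains $T$, and likewise
  for $T'$, so the result is clear.  Let $T$ be a triangle.  Then $T'$
  is a triangle, and $N$ is regular by Theorem \ref{thm:recognize}.

  All three points of $\spn{T}$ are in $T$, so for $F\in\cZ(M)$, the
  difference $r(F\join T)-r(F)$ is $0$, $1$, or $2$ according to
  whether $|F\cap T|$ is $3$, $1$, or $0$.  The same holds in $N$, so
  $|F'\cap T'|=|F\cap T|$.  For distinct $a,b\in T$, no member of
  $\mathcal{P}_a$ is comparable to a member of $\mathcal{P}_b$.  By
  Lemma \ref{lem:connected}, the nonempty families $\mathcal{P}_a$ are
  therefore the maximal connected subfamilies of
  $\{F\in\cZ(M)\,:\,|F\cap T|=1\}$, and likewise in $N$.  So there is
  a bijection $a\mapsto a'$ from $T$ to $T'$ with
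  $\Phi(\mathcal{P}_a)=\mathcal{P}_{a'}$, where the empty families are
  matched arbitrarily.  Then $a$ corresponds to $a'$.
\end{proof}

Once an element has been recovered, we can double it.

\begin{lemma}\label{lem:double}
  Assume that a non-loop $e$ corresponds to $e'$.  Form $M^+$ by
  adding $d$ in parallel to $e$, and $N^+$ by adding $d'$ in parallel
  to $e'$.  There is a configuration isomorphism $\Phi^+$ from $M^+$
  to $N^+$ such that if $\Phi^+$ is induced by a bijection, then so is
  $\Phi$.
\end{lemma}

\begin{proof}
  For a flat $X$ of $M$ with $e\in X$, the flat $X\cup d$ of $M^+$ is
  cyclic if and only if $M|X$ has no coloop other than possibly $e$.
  Thus, the cyclic flats of $M^+$ are the following sets, where
  $F\in\cZ(M)$:
  \begin{itemize}
  \item[(i)] $F$, where $e\notin F$;
  \item[(ii)] $F\cup d$, where $e\in F$;
  \item[(iii)] $F\cup\{e,d\}$, where $e\notin F$ and no $G\in\cZ(M)$
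    of rank $r(F)+1$ contains $F\cup e$.
  \end{itemize}
  No set of type (ii) or (iii) is contained in one of type (i), and no
  set of type (ii) is contained in one of type (iii).  In all other
  cases, inclusion holds if and only if it holds for the underlying
  flats $F$.  So replacing $F,e,d$ by $F',e',d'$ defines a
  configuration isomorphism $\Phi^+$.  If $\phi$ induces $\Phi^+$,
  then $\phi(d)$ and $d'$ are in the same cyclic flats, so, after a
  transposition, we may assume that $\phi(d)=d'$.  The sets of types
  (i) and (ii) show that the restriction of $\phi$ to $E$ induces
  $\Phi$.
\end{proof}

\begin{cor}\label{cor:reduce}
  If all loopless regular matroids of rank at most $r$ and cogirth at
  least four are configuration rigid, then so are all regular matroids
  of rank at most $r$.
\end{cor}

\begin{proof}
  Let $\Phi$ be a configuration isomorphism from a regular matroid $M$
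  to $N$.  We may assume that $M$ has no loops and no coloops.  Let
  $D$ be a smallest cocircuit, and assume that $|D|\leq3$.  If
  $|D|=2$, then $D$ is in a rank-$1$ cyclic flat of $M^*$.  If
  $|D|=3$, then $M^*$ is simple, so the triangle $D$ is a flat of
  $M^*$.  By Lemma \ref{lem:correspond} applied to the duals, an
  element $e\in D$ corresponds to an element of $N$.  Apply Lemma
  \ref{lem:double}.  The matroid $M^+$ is regular and has the same
  rank, and its cocircuits are those of $M$, with $d$ added to those
  that contain $e$.  After finitely many such steps, the cogirth is at
  least four.
\end{proof}

\section{An extension theorem for maps on cocycles}\label{sec:extend}

We call a loopless binary matroid $M$ \emph{admissible} if either it
is regular and has cogirth at least four, or its cogirth exceeds
$2r(M)$.  Contracting a flat preserves admissibility.  The results of
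this section rest on two properties of rank three.

\begin{lemma}\label{lem:rank3}
  Let $M$ be admissible of rank three, and let $L$ be a line of $V$.
  \begin{enumerate}
  \item If the four points off $L$ are single, then one point of $L$
    is empty and the other two are multiple.
  \item If the three points of $L$ are single, then at least three of
    the points off $L$ are multiple.  In particular, every other line
    has a multiple point.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The complement of any other line consists of two points on $L$ and
  two off $L$; every pair on $L$, and every pair off $L$, arises in
  this way.  In (1), there is a cocircuit of size four, so $M$ is
  regular, and so some point $w$ of $L$ is empty.  For another point
  $u$ of $L$, some cocycle consists of the elements at $u$ and $w$
  along with two others.  So $u$ is multiple.

  In (2), for any two points off $L$, the elements at these points,
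  along with two others, form a cocycle.  If the cogirth exceeds six,
  then one of any two such points is multiple.  If $M$ is regular,
  then some point off $L$ is empty, so the other three are multiple.
\end{proof}

\begin{lemma}\label{lem:oneCH}
  An admissible matroid of rank at least three has at most one
  circuit-hyperplane.
\end{lemma}

\begin{proof}
  Assume that there are two, $C_1$ and $C_2$.  Their symmetric
  difference is a cocycle of size at most $2r(M)$, so $M$ is regular.
  By Lemma \ref{lem:twoCH}, $|C_1\cap C_2|=r(M)-2$.  Removing one
  element from $C_1\cap C_2$ gives a flat $I$ of corank three.  In
  $M/I$, two lines consist of single points, contrary to Lemma
  \ref{lem:rank3}(2).
\end{proof}

The matroid $M(K_5)$ is an exception to the extension theorem.  The
next lemma keeps it from arising in the induction.

\begin{lemma}\label{lem:noK5}
  If $M$ is admissible and $z\in E$, then $M/z\not\cong M(K_5)$.
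\end{lemma}

\begin{proof}
  Assume that $M/z=M(K_5)$, with vertices $0,1,2,3,4$.  The vectors of
  a triangle of $K_5$ sum to $0$ or $z$; in the second case, call the
  triangle \emph{odd}.  Assume that $012$ and $034$ are odd.  The set
  $\{z,12,34\}$ is an independent flat, so $M/\{12,34\}$ is admissible
  of rank three, and $z$ is a single point in it.  There, the
  cocircuit $\{01,02,03,04\}$ occupies all four points off a line
  through $z$.  This contradicts Lemma \ref{lem:rank3}(1).  So any two
  odd triangles share an edge.

  Let $\Gamma$ be the graph on the five vertices whose edges are the
  complements of the odd triangles.  Any two edges of $\Gamma$ meet.
  The four triangles that avoid a vertex use each of their edges
  twice, so an even number of them are odd; thus, all degrees in
  $\Gamma$ are even.  Hence $\Gamma$ has no edges, or its edges form a
  triangle.  That is, either no triangle is odd, or the odd triangles
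  are those that contain one edge $e$.  Since the triangles span the
  cycle space of $K_5$, either $\{z\}$ or $\{z,e\}$ meets each circuit
  of $M$ in an even set, and so is a cocycle.  This is impossible.
\end{proof}

\begin{lemma}\label{lem:glue}
  Let $\dim V\geq3$ and let $P$ be a spanning set of points.  For
  $z\in P$, let $g_z$ be a linear map from $B(z)$ to a vector space
  $W$.  If any two of these maps agree where both are defined, then
  they have a common linear extension to $V^*$.
\end{lemma}

\begin{proof}
  Take a basis $z_1,\ldots,z_r$ in $P$, with dual basis
  $\lambda_1,\ldots,\lambda_r$.  Define a linear map $g$ by
  $g(\lambda_j)=g_{z_i}(\lambda_j)$ for any $i\ne j$.  It extends each
  $g_{z_i}$.  For $z\in P$, some pair $z_i,z_j$ is independent modulo
  $z$.  Then $g$ and $g_z$ agree on $B(\{z,z_i\})$ and $B(\{z,z_j\})$,
  which span $B(z)$.
\end{proof}

Call a cocycle \emph{anchored} if it is in $B(X)$ for some dependent
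flat $X$ of corank at least two.  Equivalently, it is disjoint from a
nonempty cyclic flat of corank at least two.

\begin{thm}\label{thm:extend}
  Let $M$ be admissible of rank $r\geq3$.
  \begin{enumerate}
  \item The anchored cocycles span $B(M)$.
  \item Assume that $M\not\cong M(K_5)$.  Let $f$ map the anchored
    cocycles to a vector space over $\GF(2)$, and be linear on $B(X)$
    for each dependent flat $X$ of corank at least two.  Then $f$
    extends to a linear map on $B(M)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We use induction on $r$.  For distinct points $y$ and $z$, we have
  $B(M)=B(y)+B(z)$.

  Let $r=3$.  The relevant flats $X$ are given by the multiple points.
  If these points span $V$, then (1) holds, and Lemma \ref{lem:glue}
  gives (2).  Otherwise they lie on a line $L$.  At least four
  elements are off $L$, so the four points off $L$ are single.  By
  Lemma \ref{lem:rank3}(1), there are exactly two multiple points, $y$
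  and $z$.  So (1) holds, and (2) holds because linear maps on $B(y)$
  and $B(z)$ that agree on the intersection extend to the sum.

  Now let $r\geq4$, and let $z$ be a nonempty point.  If $z$ is
  multiple, then all cocycles in $B(z)$ are anchored.  If $z$ is
  single, then $M/z$ is admissible, and its dependent flats are the
  sets $X-z$ where $X$ is a dependent flat of $M$ that contains $z$.
  So (1) follows by induction.  For (2), in both cases there is a
  linear map $g_z$ on $B(z)$ such that
  \begin{equation}\label{eq:gz}
    g_z=f \text{ on } B(X) \text{ for each dependent flat } X\ni z
    \text{ of corank at least two}.
  \end{equation}
  Indeed, we restrict $f$ in the first case, and we use induction and
  Lemma \ref{lem:noK5} in the second.

  By Lemma \ref{lem:glue}, we may assume that for some distinct
  nonempty points $y$ and $z$, the maps $g_y$ and $g_z$ differ on
  $B(Z)$, where $Z$ is the flat that $y$ and $z$ span.  By
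  (\ref{eq:gz}), $Z$ is independent, so $Z=\{y,z\}$.  Also by
  (\ref{eq:gz}), the two maps agree on the anchored cocycles of $M/Z$.
  These span $B(Z)$ if $r\geq5$, so $r=4$.  We now determine $M$, and
  then extend $f$ directly.

  Let $H_1,H_2,H_3$ be the subspaces of dimension three that contain
  $Z$.  Let $P_i$ be the set of elements of $E-Z$ in $H_i$.  The
  nonzero members of $B(Z)$ are the sets $D_i=E-(Z\cup P_i)$, and we
  may assume that $g_y$ and $g_z$ differ on $D_1$ and $D_2$.  If two
  elements of $P_i$ sum to $0$ or $y$, then with $y$ they span a
  dependent flat of rank two in $H_i$, so $g_y(D_i)=f(D_i)$.  The same
  holds with $z$ in place of $y$.  Since $P_i$ lies in one coset of
  $\spn{Z}$, both statements apply if $|P_i|\geq3$.  Thus, $P_1$ and
  $P_2$ have at most two elements each.  Since $D_3=P_1\cup P_2$ has
  at least four, we can write $P_1=\{q_1,q_2\}$ and $P_2=\{q_3,q_4\}$.
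  Neither $q_1+q_2$ nor $q_3+q_4$ is zero.

  If neither sum were $y$, then in $M/y$ the set $D_3$ would occupy
  the four points off a line through the single point $z$, contrary to
  Lemma \ref{lem:rank3}(1).  The same applies to $z$, so we may assume
  that $y=q_1+q_2$ and $z=q_3+q_4$.  Now $q_1,q_2,q_3,q_4$ is a basis,
  and each element of $P_3$ is $q_i+q_j$ with $i\in\{1,2\}$ and
  $j\in\{3,4\}$.  So $M$ is the cycle matroid of a graph on
  $\{0,1,2,3,4\}$ that has exactly one copy of each of the edges
  $01,02,03,04,12,34$.  Each degree is at least four, so each vertex
  in $\{1,2\}$ has at least two edges to $\{3,4\}$, and conversely.

  Since the graph is not $K_5$, we may assume that the edge $13$ is
  repeated.  If $24$ is an edge, then $024$ is a cycle.  If not, then
  $23$ and $14$ are repeated.  In both cases, there are
  vertex-disjoint cycles $C_1$ and $C_2$, each of rank at most two.

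  Let $S_i$ be the set of edges at vertex $i$.  For any cycle $C$, the
  space $B(C)$ is spanned by the sets $S_i$ with $i$ not on $C$.  So
  each $S_i$ is anchored.  Let $U$ be the vertex set of $C_1$.  The
  cocycle $\sum_{i\in U}S_i=\sum_{i\notin U}S_i$ is written first as a
  sum in $B(C_2)$ and then as a sum in $B(C_1)$.  Applying $f$ gives
  $\sum_i f(S_i)=0$.  The only relation among the five sets $S_i$ is
  that their sum is zero, so there is a linear map $g$ on $B(M)$ with
  $g(S_i)=f(S_i)$ for all $i$.  A dependent flat $X$ of corank at
  least two contains a cycle $C$, and $g=f$ on $B(C)\supseteq B(X)$.
  Thus, $g$ extends $f$.
\end{proof}

\section{Regular matroids are configuration rigid}\label{sec:main}

A binary matroid is determined by the sizes of its cocycles, viewed as
a function on $V^*$.  The next lemma shows that, in our setting, the
anchored cocycles suffice.  Its proof refines the character-sum proof
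of MacWilliams' equivalence theorem for linear codes (see \cite{WW}).

We first note which cocycles are not anchored.  Let $M$ be a loopless
binary matroid of rank $r\geq3$, and let $Z$ be the complement of a
nonempty cocycle that is not anchored.  Then
\begin{equation}\label{eq:unanchored}
  Z \text{ is independent or is a circuit-hyperplane.}
\end{equation}
Indeed, any circuit $C\subseteq Z$ has rank $r-1$.  An element of
$Z-C$ would be a sum of at most $\lfloor r/2\rfloor\leq r-2$ elements
of $C$, and so would give a circuit of smaller rank in $Z$.

\begin{lemma}\label{lem:weights}
  Let $M$ and $N$ be admissible matroids of rank $r\geq3$ that have
  the same configuration and are represented in the same space $V$.
  Assume that each $\lambda\in V^*$ that is anchored in either matroid
  gives cocycles of the same size in both.  Then $M$ and $N$ are the
  same multiset of vectors.
\end{lemma}

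\begin{proof}
  Let $Z_M(\lambda)$ and $Z_N(\lambda)$ be the sets of elements on
  which $\lambda$ vanishes, and set
  $\delta(\lambda)=|Z_M(\lambda)|-|Z_N(\lambda)|$.  For a subspace $U$
  and a vector $x$, let $\mu(x+U)$ be the number of elements of $M$ in
  $x+U$ minus the number of elements of $N$ in $x+U$.  The matroids
  have the same size, so orthogonality of characters gives
  \begin{equation}\label{eq:fourier}
    \mu(x+U)=\frac{2}{|B(U)|}\sum_{\kappa\in B(U)}
    (-1)^{\kappa(x)}\,\delta(\kappa).
  \end{equation}
  By the case $U=\{0\}$, it suffices to show that $\delta$ is
  identically zero.

  Assume not.  Among the functionals with $\delta(\lambda)\ne0$,
  choose one that maximizes $\max(|Z_M(\lambda)|,|Z_N(\lambda)|)$.  By
  symmetry, we may assume that $\delta(\lambda)>0$.  Set
  $Z=Z_M(\lambda)$.  By this choice,
  \begin{equation}\label{eq:max}
    \delta(\kappa)=0 \text{ if } |Z_M(\kappa)|>|Z|,\qquad
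    \delta(\kappa)\geq0 \text{ if } |Z_M(\kappa)|=|Z|.
  \end{equation}
  By (\ref{eq:unanchored}), there are three cases.

  First, let $Z$ be independent of corank at least two.  Set
  $U=\spn{Z}$ and take $x\in\ker\lambda-U$.  No element of $M$ is in
  $x+U$, so $\mu(x+U)\leq0$.  For each $\kappa\ne\lambda$ in $B(U)$,
  the set $Z_M(\kappa)$ properly contains $Z$, so $\delta(\kappa)=0$.
  Equation (\ref{eq:fourier}) gives $\mu(x+U)>0$, a contradiction.

  Second, let $Z$ be an independent hyperplane.  Take distinct
  $e,f\in Z$, and set $U=\spn{Z-\{e,f\}}$ and $x=e+f$.  Again no
  element of $M$ is in $x+U$.  Let $\kappa\ne\lambda$ be in $B(U)$.
  The symmetric difference of $Z$ and $Z_M(\kappa)$ is a nonempty
  cocycle, so it has at least four elements.  At most two of these are
  in $Z$, and exactly one is if $\kappa(x)=1$.  Thus,
  $|Z_M(\kappa)|\geq|Z|$, and the inequality is strict if
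  $\kappa(x)=1$.  By (\ref{eq:max}), each term in (\ref{eq:fourier})
  is nonnegative, and the term for $\lambda$ is positive.  We have the
  same contradiction.

  Finally, let $Z$ be a circuit-hyperplane.  For any $3$-subset $T$ of
  $Z$, set $U=\spn{Z-T}$.  By Lemma \ref{lem:rank3}(2) applied to
  $M/(Z-T)$, each $\kappa\ne\lambda$ in $B(U)$ is anchored.  So
  $\mu(x+U)=\delta(\lambda)/4$ for $x\in T$.  Each of these three
  cosets contains just one element of $M$.  Hence $\delta(\lambda)=4$,
  and they contain no element of $N$.  Thus, $Z_N(\lambda)$ lies in
  $\spn{Z-T}$ for every $T$.  A nonzero vector in $\spn{Z}$ is the sum
  of a proper nonempty subset $S$ of $Z$, and it is not in $\spn{Z-T}$
  if $T$ meets both $S$ and $Z-S$.  So $Z_N(\lambda)=\emptyset$, and
  $r=|Z|=4$.

  Since $\lambda$ is $1$ on all elements of $N$, there are no
  triangles in $N$.  By Lemma \ref{lem:counts}(2), there are none in
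  $M$.  Let $L$ be the line whose points are the sums of two elements
  of $Z$, so $\spn{Z}=L\cup Z$.  No two elements of $E-Z$ differ by an
  element of $Z$, so $E-Z$ lies in one coset $w+L$.  Thus, $Z$ is a
  cocycle of size four, and so $M$ is regular.  The eight points of
  $Z\cup(w+L)$ form $AG(3,2)$.  By Lemma \ref{lem:rank3}(2) applied to
  $M/e$ for $e\in Z$, at least three points of $w+L$ are nonempty.  So
  $M$ has an $F_7^*$-restriction.  This contradiction completes the
  proof.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
  Every regular matroid is configuration rigid, as is every binary
  matroid $M$ whose cogirth exceeds $2r(M)$.  In particular, these
  matroids are configuration unique.
\end{thm}

\begin{proof}
  By Corollary \ref{cor:reduce}, it suffices to treat admissible
  matroids.  We use induction on the rank $r$.  Let $\Phi$ be a
  configuration isomorphism from an admissible matroid $M$ to a
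  matroid $N$.  By Theorem \ref{thm:recognize}, $N$ is also
  admissible.  If $r\leq2$, then the cyclic flats other than
  $\emptyset$ and the ground set are pairwise disjoint in each
  matroid, so $\Phi$ is induced.  So let $r\geq3$.

  Assume first that $M=M(K_5)$.  Let $H_i$ be the set of edges that
  avoid vertex $i$, and let $D_i=E'-H_i'$, so $|D_i|=4$.  For
  $i\ne j$, the flat $H'_i\cap H'_j$ has rank at most two and contains
  the rank-$2$ flat $(H_i\meet H_j)'$, so the two are equal.  It
  follows that $|D_i\cap D_j|=1$.  If $e\in E'$ is in $t_e$ of the
  sets $D_i$, then $\sum_e t_e=\sum_e t_e(t_e-1)=20$, so
  $\sum_e(t_e-2)^2=0$.  Therefore mapping the edge $ij$ to the element
  of $D_i\cap D_j$ is a bijection that takes each $H_i$ to $H'_i$.  It
  also takes $H_i\cap H_j$ to $(H_i\meet H_j)'$, so it induces $\Phi$.

  Now assume that $M\not\cong M(K_5)$.  For each nonempty
  $F\in\cZ(M)$, induction gives a bijection $\phi_F:E-F\to E'-F'$ that
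  induces the configuration isomorphism from $M/F$ to $N/F'$.  It is a
  matroid isomorphism, so it maps $B(F)$ linearly onto $B(F')$.  For
  an anchored cocycle $D$ of $M$, set
  $$f(D)=\phi_F(D),$$
  where $F$ is any nonempty cyclic flat that is disjoint from $D$.  To
  see that the choice does not matter, let $G=\cyc(E-D)$, so
  $F\subseteq G$.  The restriction of $\phi_F$ to $E-G$ induces the
  same configuration isomorphism from $M/G$ to $N/G'$ as $\phi_G$
  does.  Lemma \ref{lem:clones}, applied to $M/G$, gives
  $\phi_F(D)=\phi_G(D)$.

  For a dependent flat $X$ of corank at least two, $f$ agrees with
  $\phi_{\cyc(X)}$ on $B(X)$, and so is linear there.  By Theorem
  \ref{thm:extend}(2), it extends to a linear map $g:B(M)\to B(N)$.
  For each nonempty cyclic flat $F$ of corank at least two, $g$ maps
  $B(F)$ onto $B(F')$.  So $g$ maps the anchored cocycles of $M$ onto
  those of $N$, and it preserves their sizes.  By Theorem
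  \ref{thm:extend}(1), $g$ is onto, and hence is a bijection.

  Use the transpose of $g$ to identify the spaces in which $M$ and $N$
  are represented, so that $D$ and $g(D)$ come from the same
  functional.  By Lemma \ref{lem:weights}, there is a bijection
  $\phi:E\to E'$ that matches elements with equal vectors.  It is a
  matroid isomorphism.

  It remains to show that $\phi(F)=F'$ for each proper nonempty cyclic
  flat $F$.  If $F$ has corank at least two, then $B(F)=B(F')$, so
  $\spn{F}=\spn{F'}$, and so $\phi(F)=F'$.  If $F$ is a hyperplane but
  not a circuit, then $E-F$ is anchored by (\ref{eq:unanchored}), so
  $$\phi(E-F)=g(E-F)=\phi_F(E-F)=E'-F'.$$
  If $F$ is a circuit-hyperplane, then so are $\phi(F)$ and $F'$, and
  they are equal by Lemma \ref{lem:oneCH}.
\end{proof}

In particular, the configuration determines whether a matroid is
graphic and whether it is cographic.  Also, no regular matroid
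satisfies the hypotheses for bumping in \cite[Theorem 3.1]{BdM}.
Whitney's $2$-isomorphism theorem gives the first corollary below, and
Lemma \ref{lem:clones} gives the second.

\begin{cor}
  Let $G$ and $H$ be graphs with no isolated vertices.  The matroids
  $M(G)$ and $M(H)$ have the same configuration if and only if $G$ and
  $H$ are $2$-isomorphic.  If $G$ is simple and $3$-connected, this
  holds if and only if $G$ and $H$ are isomorphic.
\end{cor}

\begin{cor}
  If $M$ is regular, and both $M$ and $M^*$ are simple, then the
  automorphism group of $M$ is isomorphic to that of its
  configuration.
\end{cor}

\section{How far can these results be extended?}\label{sec:limits}

We first show that configuration rigidity characterizes regular
matroids.

\begin{thm}\label{thm:characterize}
  A binary matroid is regular if and only if all of its minors are
  configuration rigid.  If a class of matroids is closed under
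  isomorphism, minors, and $2$-sums, then all of its members are
  configuration rigid if and only if all are regular.
\end{thm}

\begin{proof}
  One direction of each statement follows from Theorem \ref{thm:main}.
  All $7!$ permutations of the triangles of $F_7$ give configuration
  isomorphisms, while $F_7$ has only $168$ automorphisms.  So neither
  $F_7$ nor its dual is configuration rigid.  A class as above that
  has a non-binary member contains the $2$-sum of two copies of
  $U_{2,4}$.  This matroid consists of two disjoint triangles in rank
  three.  As noted in \cite{config,BdM}, it has the same configuration
  as the simple rank-$3$ matroid on six elements whose only dependent
  lines are two triangles that meet.
\end{proof}

Theorem \ref{thm:recognize} has no counterpart for any other field.

\begin{thm}\label{thm:fields}
  For each field $\mathbb{F}$ other than $\GF(2)$, some
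  $\mathbb{F}$-representable matroid has the same configuration as a
  matroid that is representable over no field.
\end{thm}

\begin{proof}
  Let $e_1,\ldots,e_4$ be a basis of $\mathbb{F}^4$, let $t$ be its
  sum, and take $x\in\mathbb{F}-\{0,-1\}$.  Let $M$ be the tipless
  spike whose legs are the four pairs $\{e_i,e_i+xt\}$.  All $3$-sets
  are independent and all $5$-sets span, so the proper nonempty cyclic
  flats are the circuit-hyperplanes.  These are the six unions of two
  legs and, say, $k$ transversals of the legs.  The transversal that
  uses $e_i+xt$ exactly when $i\in S$ has determinant $1+|S|x$.  So of
  two sets $S$ that differ only in the index $1$, at most one gives a
  circuit, and neither $\emptyset$ nor $\{1\}$ does.  Thus, $k\leq7$.

  Partition $AG(3,2)$ into four parallel lines.  Six of its fourteen
  circuit-hyperplanes are unions of two of these lines.  Keep five of
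  those six and $k+1$ of the other eight, and relax the rest.  The
  resulting matroid has the same configuration as $M$.  As in the
  V\'amos matroid, the four lines violate Ingleton's inequality, so
  this matroid is not representable.
\end{proof}

The configuration cannot be replaced by the $\mathcal{G}$-invariant in
Theorem \ref{thm:main}, even for graphs.  To see this, we apply
Tutte's rotor argument \cite{codichromatic} to orderings of edges.
With indices in $\mathbb{Z}/3\mathbb{Z}$, let $R$ be the graph that
joins each vertex $w_i$ to $u_i$, $u_{i+1}$, and $u_{i+2}$ by one,
two, and three edges, respectively.  Let $\theta$ be an automorphism
of $R$ of order three that adds $1$ to all indices.  Let $S$ join a
vertex $w$ to $v_0$, $v_1$, and $v_2$ by one, two, and three edges.
Form $G$ by identifying each $u_i$ with $v_i$, and form $H$ by
identifying each $u_i$ with $v_{-i}$.

Given an ordering of all edges, the edges of $R$ in the initial
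segments give a chain of partitions of $\{u_0,u_1,u_2\}$ by
connectivity.  Exactly one of these has two blocks; let $\{u_i\}$ be
its singleton block.  Apply $\theta^i$ to the edges of $R$ in the
ordering.  This is a bijection on orderings, and it moves that block
to $\{u_{-i}\}$.  So the old ordering has the same rank sequence in
$G$ as the new one has in $H$, and $M(G)$ and $M(H)$ have the same
$\mathcal{G}$-invariant.  Both graphs simplify to the $3$-connected
graph $K_{3,4}$, but only in $G$ do two of $w,w_0,w_1,w_2$ have the
same edge multiplicities to $v_0,v_1,v_2$.  By Whitney's theorem, the
two matroids are not isomorphic.

We leave open whether every binary matroid is configuration unique.
By Theorem \ref{thm:recognize}, it suffices to compare binary matroids
with each other.  By Theorem \ref{thm:characterize}, a proof would
have to allow for configuration isomorphisms that no bijection
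induces, such as one that exchanges two circuit-hyperplanes of $F_7$.

\begin{thebibliography}{99}

\bibitem{free} J.~E.~Bonin, Free products, extremal matroids, and a
  generalization of perfect matroid designs, arXiv:2607.09972.

\bibitem{catdata} J.~E.~Bonin and J.~P.~S.~Kung, The
  $\mathcal{G}$-invariant and catenary data of a matroid, \emph{Adv.\
    in Appl.\ Math.} 94 (2018) 39--70.

\bibitem{cycflats} J.~E.~Bonin and A.~de Mier, The lattice of cyclic
  flats of a matroid, \emph{Ann.\ Comb.} 12 (2008) 155--170.

\bibitem{BdM} J.~E.~Bonin and A.~de Mier, A construction that
  preserves the configuration of a matroid, with applications to
  lattice path matroids, arXiv preprint, June 2025.

\bibitem{CV} L.~Caporaso and F.~Viviani, Torelli theorem for graphs
  and tropical curves, \emph{Duke Math.\ J.} 153 (2010) 129--171.

\bibitem{G-inv} H.~Derksen, Symmetric and quasi-symmetric functions
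  associated to polymatroids, \emph{J.\ Algebraic Combin.} 30 (2009)
  43--86.

\bibitem{config} J.~N.~Eberhardt, Computing the Tutte polynomial of a
  matroid from its lattice of cyclic flats, \emph{Electron.\ J.\
    Combin.} 21 (2014) Paper 3.47.

\bibitem{FGHW} R.~Freij-Hollanti, M.~Grezet, C.~Hollanti, and
  T.~Westerb\"ack, Cyclic flats of binary matroids, \emph{Adv.\ in
    Appl.\ Math.} 127 (2021) 102165.

\bibitem{MierNoy} A.~de Mier and M.~Noy, On graphs determined by their
  Tutte polynomials, \emph{Graphs Combin.} 20 (2004) 105--119.

\bibitem{oxley} J.~G.~Oxley, \emph{Matroid Theory}, second edition,
  Oxford University Press, 2011.

\bibitem{sauer} N.~Sauer, On the density of families of sets,
  \emph{J.\ Combin.\ Theory Ser.\ A} 13 (1972) 145--147.

\bibitem{SW} Y.~Su and D.~G.~Wagner, The lattice of integer flows of a
  regular matroid, \emph{J.\ Combin.\ Theory Ser.\ B} 100 (2010)
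  691--703.

\bibitem{codichromatic} W.~T.~Tutte, Codichromatic graphs, \emph{J.\
    Combin.\ Theory Ser.\ B} 16 (1974) 168--174.

\bibitem{WW} H.~N.~Ward and J.~A.~Wood, Characters and the equivalence
  of codes, \emph{J.\ Combin.\ Theory Ser.\ A} 73 (1996) 348--352.

\end{thebibliography}

\end{document}
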